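\documentclass[a4paper]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{sl_theorem}{Nonexistence Theorem}
\newtheorem*{regular_theorem}{Regular Leaves Theorem}
\newtheorem*{intro_corollary}{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\title{Geodesic foliations and symmetric spaces of higher rank}
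\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed manifold locally isometric to $\SL_3(\bR)/\SO(3)$ has no continuous foliation by geodesics. This is a higher rank counterpart of Zeghib's theorem on hyperbolic 3-manifolds. For the symmetric space of any split simple group of higher rank, we show that a continuous geodesic foliation of a compact quotient has no regular leaves, provided that the directions of its leaves in the Weyl chamber lie on a rectifiable curve. In particular such a quotient has no continuous foliation by flats.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and motivation}
A \emph{geodesic foliation} of a Riemannian manifold is a continuous line field such that a geodesic tangent to it at one point is tangent to it everywhere. Zeghib \cite{Zeghib93} proved that closed hyperbolic 3-manifolds have no geodesic foliations. This raises the same question for the other compact locally symmetric spaces of noncompact type. Invariant sets with some differentiability are studied in \cite{Zeghib95}, and time-dependent versions of the problem in \cite{ABMZ}. We know of no earlier result on continuous geodesic foliations for an irreducible symmetric space of higher rank.

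Several standard tools are unavailable there. A continuous line field has no derivative to which the Riccati equation could be applied. The space of leaves has dimension at least four, so planar topology does not describe it. And although the foliation determines a closed set in a homogeneous space, that set is only known to be invariant under one diagonal flow. Such sets are very flexible, and rigidity theorems like that of \cite{EKL} need a larger group.

We use instead the fact that this set is a manifold. It has finite homology at every scale, and we show that this forces the top-dimensional cycles in its unstable sets to come in finitely many local shapes. One of these cycles is therefore preserved by a large semigroup in the fundamental group. The semigroup contracts the different root spaces at rates that do not match those of the geodesic flow, and the mismatch flattens part of the cycle into a unipotent orbit. Ratner's theorem then gives a contradiction.

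Studying a flow through its maps to the boundary at infinity is the method used by Calegari \cite{Calegari} and Frankel \cite{Frankel} for quasigeodesic flows. Our bound on dimension is related to the work of Buyalo and Lebedeva \cite{BL} on locally self-similar spaces. The flattening is a familiar feature of self-affine sets \cite{BK}, and the proof of Lemma~\ref{lemma:SL2} follows a standard pattern from homogeneous dynamics \cite{MT}.

\subsection{Statement of results}
The smallest irreducible symmetric space of noncompact type and higher rank is the 5-dimensional space $\SL_3(\bR)/\SO(3)$. For its quotients we answer the question completely.

\begin{sl_theorem}
A closed manifold locally isometric to $\SL_3(\bR)/\SO(3)$ has no geodesic foliation.
\end{sl_theorem}

More generally, let $X$ be the symmetric space of a split simple real Lie group of rank at least two. The Euler characteristic rules out line fields on compact quotients of $X$, except when the group is locally isomorphic to $\SL_n(\bR)$, to $\SO(p,p)$ with $p$ odd, or to the split form of $E_6$. Each oriented geodesic has a \emph{type}, which is a unit vector in the closed Weyl chamber. The geodesic is \emph{regular} if its type lies in the open chamber.

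\begin{regular_theorem}
Let $M$ be a closed manifold locally isometric to $X$, with an oriented geodesic foliation. If the types of the leaves lie on a rectifiable curve, then no leaf is regular.
\end{regular_theorem}

The hypothesis is automatic in rank two, and in any rank if some leaf is dense.

\begin{intro_corollary}
A closed manifold locally isometric to $X$ has no geodesic foliation with a dense regular leaf, and no continuous foliation by maximal flats.
\end{intro_corollary}

\subsection{Future directions}
We do not settle the question for all spaces of higher rank. Rectifiability is used only in Proposition~\ref{proposition:Dimension}, where it lets us sweep through all the types using the divergence of the harmonic series. For a larger set of types the corresponding series converges.

There are two further restrictions. We treat singular leaves only for $\SL_3(\bR)$, and we treat only split groups. In the remaining cases the semigroup that we construct may lie in a subgroup like $\SO(m,1)$, where a self-similar cycle need not flatten.

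\section{Geodesic foliations and invariant cycles}
\subsection{Frames and endpoint maps}
Write $X = G/K$, where $G$ is the identity component of the isometry group and $K$ is the stabilizer of a point $o$. Let $\fa \subset T_oX$ be a Cartan subspace, of dimension $r \geq 2$. Since $G$ is split, $\fa$ is a Cartan subalgebra of $\fg$ and the root spaces $\fg_\chi$ are lines.

After passing to a finite cover, we have $M = \Gamma \backslash X$ for a cocompact lattice $\Gamma < G$, and the foliation is given by a continuous $\Gamma$-invariant unit vector field $V$ on $X$. The type $\theta(x)$ of $V(x)$ is continuous and is constant along leaves. \emph{We assume throughout that the types lie on a rectifiable curve.}

Fix a relatively open face $\ff$ of the Weyl chamber such that
\[ X_0 := \{ x \in X \mid \theta(x) \in \ff \} \]
is open and nonempty. In the applications, either $\ff$ is the open chamber or the type is constant.

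Let $L$ be the centralizer of $\ff$. Let $S$ and $U$ be the unipotent groups whose Lie algebras are spanned by the $\fg_\chi$ and by the $\fg_{-\chi}$ respectively, where $\chi$ ranges over the roots that are positive on $\ff$. Set
\[ P = LS, \quad P^- = LU, \quad F = G/P, \quad F^- = G/P^-, \quad d = \dim U. \]
For $\theta \in \ff$ the map $g \mapsto e^{-\theta} g e^{\theta}$ expands $U$, fixes $L$ and contracts $S$. Give $G$ and $U$ left-invariant Riemannian metrics, such that the first extends the metric on $\fa$ and the root spaces are orthogonal for the second.

The set of \emph{frames} of type $\theta \in \ff$ is
\[ \Lambda_\theta := \{ g \in G \mid V(go) = g \theta \}. \]
It is invariant under $\Gamma$ on the left and under $e^{\bR \theta}$ on the right, and the condition $g \in \Lambda_\theta$ is closed in the pair $(g, \theta)$. The frame at a point $x = go \in X_0$ is unique up to $K \cap L$, so there are continuous \emph{endpoint maps}
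\[ e^+(x) = gP \in F, \qquad e^-(x) = gP^- \in F^-. \]
The \emph{unstable sets} of the foliation are the closed sets
\[ W(g, \theta) := \{ u \in U \mid gu \in \Lambda_\theta \}, \qquad g \in G, \ \theta \in \ff. \]

All homology has coefficients in $\mathbb{Z}/2$, and the dimension of a locally compact set means its cohomological dimension over this field. We use the following facts.\footnote{See \cite{Bredon} and \cite{Dranishnikov}. The first is Alexander duality and the third follows from the Leray spectral sequence.}
\begin{enumerate}
	\item[(D1)] A closed set $Y \subset U$ has dimension at most $j$ if and only if $H_i(O, O \setminus Y) = 0$ for all open $O \subset U$ and all $i < d - j$.
	\item[(D2)] A finite union of closed sets of dimension at most $j$ has dimension at most $j$.
	\item[(D3)] For a map of compact metric spaces, the dimension of the domain is at most the dimension of the image plus the largest dimension of a fiber.
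	\item[(D4)] A compact set has positive dimension if and only if it contains a nondegenerate continuum.
\end{enumerate}
Let $a$ be the largest dimension of an unstable set.

\subsection{The dimension of the set of endpoints}
Fix a compact set $\Theta \subset \ff$. Call a closed set $Y \subset U$ \emph{$\delta$-thin} if there are $g \in G$ and $\theta_0 \in \Theta$ such that for each $u \in Y$, the point $gu$ lies within $\delta$ of $\Lambda_\theta$ for some $\theta \in \Theta$ with $|\theta - \theta_0| \leq \delta$. The next lemma says that thin sets look at most $a$-dimensional at unit scale.

\begin{lemma} \label{lemma:PushOff}
There are $\delta, \epsilon \in (0,1)$ with the following property. Let $Y$ be $\delta$-thin, and let $z$ be a singular chain in $U$ of dimension less than $d - a$ whose boundary has distance at least $1$ from $Y$. Then $z$ is homologous rel boundary, within its $1$-neighborhood, to a chain at distance at least $\epsilon$ from $Y$.
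\end{lemma}
\begin{proof}
Choose $\rho_0 < 1/4$ so that balls in $U$ of radius at most $\rho_0$ are contractible. We claim that for all $\rho \leq \rho_0/2$ and $\kappa > 0$ there is a $\kappa' > 0$ for which the following holds. If $Y$ is $\kappa'$-thin and $c$ is a reduced cycle of dimension at most $d - a - 2$ that lies in a ball of radius $\rho$ and has distance at least $\kappa$ from $Y$, then $c$ bounds a chain in the concentric ball of radius $2\rho$ at distance at least $\kappa'$ from $Y$. In dimension $-1$ this means that the larger ball contains a point that far from $Y$.

Otherwise there are counterexamples $(Y_i, c_i, g_i, \theta_i)$ with $\kappa' \to 0$. We can translate the balls to be centered at the identity and multiply each $g_i$ on the left by an element of $\Gamma$. Along a subsequence we then have $g_i \to g$ and $\theta_i \to \theta$, and the intersections of the $Y_i$ with the closed ball of radius $3\rho$ converge to a possibly empty compact set $Y_\infty \subset W(g, \theta)$. Homotope the $c_i$ slightly into a fixed fine triangulation. This leaves finitely many possibilities, so we can take them all equal to one cycle $c$, which misses $Y_\infty$. By (D1), $c$ bounds a chain in the open ball of radius $2\rho$ that misses $Y_\infty$. That chain is a definite distance from $Y_i$ for large $i$, which proves the claim.

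Now subdivide $z$ into simplices of diameter at most $4^{-d-2} \rho_0$. Define a chain map $f$ on these simplices and their faces by induction on dimension. If $\sigma$ has distance at least $1/2$ from $Y$ then set $f(\sigma) = \sigma$. Otherwise let $f(\sigma)$ be the chain bounded by $f(\partial \sigma)$ that the claim provides. There are at most $d$ steps, and we take $\delta = \epsilon$ to be the least of the constants $\kappa'$ that they use. Each $f(\sigma)$ lies within $\rho_0/2$ of any vertex of $\sigma$. Since small balls are contractible, $f$ is chain homotopic to the identity within the $1$-neighborhood of $z$, by a homotopy that vanishes on $\partial z$.
\end{proof}

\begin{proposition} \label{proposition:Dimension}
If $C \subset X_0$ is compact then $\dim e^+(C) \leq a$.
\end{proposition}
\begin{proof}
Take $\Theta \subset \ff$ to be compact and convex with $\theta(C) \subset \Theta$, and let $\delta, \epsilon$ be as in Lemma~\ref{lemma:PushOff}. Projecting our rectifiable curve to $\Theta$ gives a $1$-Lipschitz path $c: [0, \ell] \to \Theta$ whose image contains $\theta(C)$.

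By (D2) we may cut $C$ into small pieces. So assume that the points $x \in C$ have frames $g_0 u l s$ depending continuously on $x$, where $g_0$ is fixed, $u \in U$, $s \in S$, and $l \in L$ is within $\delta/3$ of the identity. Let $Y \subset U$ be the compact set of all $u$ that occur. It is homeomorphic to $e^+(C)$.

Given $\tau \geq 1$ and a large integer $i_0$, define for $i \geq i_0$
\[ t_i = i\tau, \qquad \sigma_{i_0} = 0, \qquad \sigma_{i+1} = \min\Big\{ \ell, \ \sigma_i + \frac{\delta}{3 t_i} \Big\}, \qquad p_i = t_i \, c(\sigma_i). \]
The harmonic series diverges, so $\sigma_{i_1} = \ell$ for some $i_1 \geq i_0$. Let $Y_i \subset Y$ be the compact set coming from the points $x$ with $|t_i \theta(x) - p_i| \leq \delta/3$. Then $Y = Y_{i_0} \cup \dots \cup Y_{i_1}$.

Set $D_i(u) = e^{-p_i} u e^{p_i}$. For a point of type $\theta$ that contributes to $Y_i$, the set $\Lambda_\theta$ contains
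\[ g_0 u l s \, e^{t_i \theta} = g_0 e^{p_i} D_i(u) \cdot e^{t_i \theta - p_i} \cdot l \cdot e^{-t_i \theta} s e^{t_i \theta}. \]
When $i_0$ is large, each of the last three factors is within $\delta/3$ of the identity. Hence $D_i(Y_i)$ is $\delta$-thin.

Let $d_i$ be the pullback of the metric on $U$ by $D_i$. The difference $p_{i+1} - p_i$ lies within $1$ of $\tau \Theta$, so we can fix $\tau$ so large that $d_{i+1} \geq (4/\epsilon) d_i$ for all $i$.

Now let $z$ be a relative cycle in $(O, O \setminus Y)$ of dimension less than $d - a$. Choose $i_0$ so large that the $d_{i_0}$-distances from $z$ to $U \setminus O$, and from $\partial z$ to $Y$, are at least $3$. For $i = i_0, \dots, i_1$ in turn, use Lemma~\ref{lemma:PushOff} in the metric $d_i$ to move the chain to distance $\epsilon$ from $Y_i$. The steps after the $i$th move it by a total of at most $\epsilon/3$ in the metric $d_i$, so the final chain misses every $Y_i$. All of the homologies take place in $O$. Thus $z$ is trivial, and (D1) applies.
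\end{proof}

\subsection{Cycles in unstable sets}
A \emph{cycle} on an open set $O \subset F$ is a class in the Borel--Moore homology $H_a(Y)$ of a relatively closed set $Y \subset O$ of dimension at most $a$. Two cycles are equal if they agree in the union of their sets.

Since $a$ is the top degree, cycles behave like functions.\footnote{\cite{Bredon}, Chapter V.} Enlarging $Y$ is injective on $H_a$. Cycles form a sheaf, so each has a closed support, by which it is carried. A set of dimension $a$ carries a nonzero cycle on some open set, and the support of a cycle has dimension $a$ near each of its points.

From now on fix a type $\theta$ for which some $W(g, \theta)$ has dimension $a$. Write $\Lambda = \Lambda_\theta$ and
\[ \widehat{W}(g) := g W(g, \theta) P, \]
which is a closed subset of the open cell $gUP \subset F$.

\begin{lemma} \label{lemma:Finite}
Let $O \Subset O' \Subset g_0 U P$ be open sets. Then $g_0$ has a neighborhood $N$ such that the cycles on $O'$ that are supported in some $\widehat{W}(g)$, $g \in N$, have only finitely many restrictions to $O$.
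\end{lemma}
\begin{proof}
Take $N$ compact and so small that $\overline{O'} \subset gUP$ for all $g \in N$. Choose an open set $O_1$ with $O \Subset O_1 \Subset O'$. The set
\[ C = \{ guo \mid g \in N, \ u \in W(g, \theta), \ guP \in \overline{O_1} \} \]
is compact in $X_0$. Let $C'$ be the part of it that $e^+$ maps to $\partial O_1$. Since $X_0$ is a manifold, $(C, C')$ is contained in a compact polyhedral pair $(Q, Q')$ in $X_0$ with $e^+(Q') \cap O = \emptyset$. Set $Y = e^+(Q)$, which has dimension at most $a$ by Proposition~\ref{proposition:Dimension}.

A cycle $\alpha$ as in the statement defines a class in the \v{C}ech homology of the compact pair $(\widehat{W}(g) \cap \overline{O_1}, \widehat{W}(g) \cap \partial O_1)$. The map $guP \mapsto guo$ is a section of $e^+$, and it carries this class to the finite group $H_a(Q, Q')$. Its further image under
\[ e^+_*: H_a(Q, Q') \to \check{H}_a(Y, Y \setminus O) = H_a(Y \cap O) \]
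is the restriction of $\alpha$ to $O$.
\end{proof}

Let $\cS$ be the set of pairs $(g, \alpha)$, where $\alpha$ is a cycle on the whole cell $gUP$ and
\[ gP \in \supp \alpha \subset \widehat{W}(g). \]
Say that $(g_i, \alpha_i) \to (g, \alpha)$ if $g_i \to g$ and the cycles $\alpha_i$ and $\alpha$ are eventually \emph{equal} on each relatively compact open subset of $gUP$. By Lemma~\ref{lemma:Finite} this defines a second countable Hausdorff topology. Three operations preserve $\cS$:
\begin{enumerate}
	\item $(g, \alpha) \mapsto (\gamma g, \gamma \alpha)$ for $\gamma \in \Gamma$,
	\item $(g, \alpha) \mapsto (g e^{t\theta}, \alpha)$ for $t \in \bR$, and
	\item $(g, \alpha) \mapsto (gu, \alpha)$ for $u \in U$ with $guP \in \supp \alpha$.
\end{enumerate}

\begin{lemma} \label{lemma:Compact}
The quotient $\Gamma \backslash \cS$ is compact and nonempty.
\end{lemma}
\begin{proof}
Suppose that $g_i \to g$, and that $\alpha_i$ is a cycle with $g_i P \in \supp \alpha_i \subset \widehat{W}(g_i)$ whose domain eventually contains any given compact subset of $gUP$. By Lemma~\ref{lemma:Finite} and a diagonal argument, a subsequence is eventually constant on each relatively compact open set. The limit $\alpha$ is supported in $\widehat{W}(g)$ because $\Lambda$ is closed. Its support contains $g_i P$ for large $i$, so it contains $gP$. Thus $(g, \alpha) \in \cS$.

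Since $\Gamma$ is cocompact, this proves compactness. To find an element of $\cS$, take a nonzero cycle $\alpha_0$ on an open set, supported in some $\widehat{W}(g_0)$. We can arrange that $g_0 P \in \supp \alpha_0$. Now apply the argument to suitable $\Gamma$-translates of $(g_0 e^{t\theta}, \alpha_0)$ as $t \to \infty$.
\end{proof}

Next we find a cycle that contains exact copies of itself near each of its points.

\begin{lemma} \label{lemma:Copies}
There is a pair $(g, \alpha) \in \cS$ with the following property. For each $\eta \in \supp \alpha$ there are $\varphi_i \in \Gamma$, $u_i \in U$ and $t_i \to \infty$ such that
\[ g u_i P \to \eta \qquad \text{and} \qquad (\varphi_i^{-1} g u_i e^{t_i \theta}, \varphi_i^{-1} \alpha) \to (g, \alpha). \]
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:Compact} there is a minimal nonempty closed set $\cS_0 \subset \cS$ preserved by the three operations. Take any $(g, \alpha) \in \cS_0$. Given $\eta$, let $\Omega \subset \cS_0$ be the set of all limits of sequences $(\varphi_i^{-1} g u_i e^{t_i \theta}, \varphi_i^{-1} \alpha)$ with $t_i \to \infty$ and $g u_i P \to \eta$ in $\supp \alpha$. It is nonempty, closed, and preserved by the first two operations.

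Suppose that $(g', \alpha')$ is such a limit and that $g' u' P \in \supp \alpha'$. For large $i$ this point also lies in the support of $\varphi_i^{-1} \alpha$, and it equals $\varphi_i^{-1} g u_i e^{t_i \theta} u_i' P$ for some $u_i' \to u'$. We have
\[ g u_i e^{t_i \theta} u_i' = g u_i \big( e^{t_i \theta} u_i' e^{-t_i \theta} \big) e^{t_i \theta}, \]
and the factor in parentheses tends to the identity. So $(g'u', \alpha') \in \Omega$. By minimality $\Omega = \cS_0$, and in particular $(g, \alpha) \in \Omega$.
\end{proof}

\subsection{A semigroup}
Fix the pair from Lemma~\ref{lemma:Copies}. After translating $V$ and conjugating $\Gamma$ we may assume that $g = 1$. Choose closed topological balls $B \subset UP$ around $P \in F$ and $B^-$ around $P^- \in F^-$, so small that every point of $B$ is opposite to every point of $B^-$. Set
\[ Z := \supp \alpha \cap \Int B \]
and
\[ \Sigma := \{ \gamma \in \Gamma \mid \gamma B \subset \Int B, \ \gamma^{-1} B^- \subset \Int B^-, \text{ and } \gamma^{-1} \alpha = \alpha \text{ on } \Int B \}. \]
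Then $\Sigma$ is a semigroup, and $\gamma Z \subset Z$ for all $\gamma \in \Sigma$.

\begin{lemma} \label{lemma:Semigroup}
The semigroup $\Sigma$ is nonempty. Each $\gamma \in \Sigma$ can be written as $h l h^{-1}$, where $l \in L$, $B \subset hUP$, and $\Ad(l)$ has spectral radius less than $1$ on the Lie algebra $\fu$ of $U$. The attracting fixed point $\gamma^+ = hP$ lies in $Z$, and $Z \subset \overline{\Sigma \gamma^+}$.
\end{lemma}
\begin{proof}
Given $\eta \in Z$, Lemma~\ref{lemma:Copies} provides elements $\varphi_i = u_i e^{t_i \theta} \epsilon_i$ with $\epsilon_i \to 1$. They converge to the constant map $\eta$ uniformly on $B$. The sets $u_i^{-1} B^-$ stay in a compact set of points opposite to $P$, so the $\varphi_i^{-1}$ converge to $P^-$ uniformly on $B^-$. Thus $\varphi_i \in \Sigma$ for large $i$, and $\eta$ lies in the closure of the $\Sigma$-orbit of any point of $B$.

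By Brouwer's theorem each $\gamma \in \Sigma$ has fixed points in $\Int B$ and in $B^-$. They are opposite, so they are $hP$ and $hP^-$ for some $h$, and $l = h^{-1} \gamma h$ lies in $L$. The cell $hUP$ contains $B$, and in exponential coordinates on this cell $\gamma$ acts as $\Ad(l)$. This linear map sends a compact neighborhood of $0$ into its interior. So does $c \Ad(l)$ for some $c > 1$, which gives the bound on the spectral radius. Finally $\gamma^k P \to \gamma^+$ and $P \in Z$, so $\gamma^+ \in Z$.
\end{proof}

\section{Unipotent orbits and the main theorems}
We will use three results on algebraic groups and homogeneous dynamics.
\begin{enumerate}
	\item[(H1)] The Zariski closure of any subsemigroup of $\Gamma$ is a reductive group. Indeed $\Gamma$ is arithmetic, and the group defining it is anisotropic because $\Gamma$ is cocompact.\footnote{\cite{Margulis}, Chapters I and IX.}
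	\item[(H2)] The Jordan projections of a Zariski dense subsemigroup of a connected semisimple real linear group do not all lie in a finite union of proper subspaces of the Cartan subspace.\footnote{Benoist \cite{Benoist} shows that the cone they span has nonempty interior.}
	\item[(H3)] If $U_1 < G$ is a unipotent one-parameter subgroup and $x \in \Gamma \backslash G$, then $\overline{x U_1} = xR$ for a closed connected group $R \supset U_1$, and the stabilizer of $x$ is a lattice in $R$.\footnote{\cite{Ratner}} The Zariski closure of this lattice contains every unipotent one-parameter subgroup of $R$.\footnote{This form of Borel's density theorem is in \cite{Dani}.}
\end{enumerate}

\subsection{Flattening}
The semigroup $\Sigma$ shrinks pieces of $Z$ and the geodesic flow enlarges them. If the two sets of rates are not proportional then only one direction survives.

\begin{lemma} \label{lemma:Flatten}
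Let $\gamma = h e^\lambda h^{-1} \in \Sigma$ with $\lambda \in \fa$ and $hP = \gamma^+$, and let $C \subset U$ be a nondegenerate continuum with $hCP \subset Z$. Pick $u_0 \in C$ and write
\[ \log(u_0^{-1} u) = \sum_\chi v_\chi(u), \qquad v_\chi(u) \in \fg_{-\chi}. \]
Suppose that among the roots for which $v_\chi$ is not identically zero on $C$, the ratio $\chi(\lambda)/\chi(\theta)$ is least at a single root $\chi_0$. Then $\Lambda$ contains a coset $gU_1$, where $U_1$ is conjugate under $L$ to $\exp \fg_{-\chi_0}$.
\end{lemma}
\begin{proof}
For $u' \in U$ near the identity, the point $hu'P$ lies in the cell $UP$. It therefore equals $nP$ for a unique $n \in U$, and we can write
\[ n = h u' \, b(u') \, s(u') \]
with continuous functions $b(u') \in L$ and $s(u') \in S$. If $hu'P \in Z$ then $n \in \Lambda$.

Apply this to $u' = c_k(u) := e^{k\lambda} u e^{-k\lambda}$ for $u \in C$. These elements tend to the identity as $k \to \infty$, and $h c_k(u) P = \gamma^k h u P$ lies in $Z$. Fix $\tau > 0$ and set
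\[ t_k = k \frac{\chi_0(\lambda)}{\chi_0(\theta)} + \tau, \qquad g_k = h \, c_k(u_0) \, e^{t_k \theta}. \]
Then $t_k \to \infty$, and $\Lambda$ contains
\[ n e^{t_k \theta} = g_k \cdot e^{-t_k \theta} c_k(u_0^{-1} u) e^{t_k \theta} \cdot b(c_k(u)) \cdot e^{-t_k \theta} s(c_k(u)) e^{t_k \theta}. \]
The second factor is the exponential of $\sum_\chi e^{t_k \chi(\theta) - k \chi(\lambda)} v_\chi(u)$, so it tends to $\exp(e^{\tau \chi_0(\theta)} v_{\chi_0}(u))$. The third tends to $b(1)$ and the fourth to the identity.

Pass to a limit of the $g_k$ modulo $\Gamma$. The set $v_{\chi_0}(C)$ is a nondegenerate interval and $\tau$ is arbitrary, so $\Lambda$ contains left translates of arbitrarily long arcs of $U_1 = b(1)^{-1} (\exp \fg_{-\chi_0}) b(1)$. Recenter these arcs at their midpoints and take one more limit modulo $\Gamma$.
\end{proof}

\begin{lemma} \label{lemma:SL2}
Let $E \in \fu$ be a nonzero eigenvector of $\ad \theta$, and suppose that $\Lambda$ contains a coset of $U_1 = \exp(\bR E)$. Then there is an $\mathfrak{sl}_2$-triple $(E, H, E')$, in which $H$ commutes with $\theta$ and $E'$ lies in the Lie algebra of $S$, such that $\Lambda$ contains a coset of the connected group that the triple generates.
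\end{lemma}
\begin{proof}
The set $\{ g \mid gU_1 \subset \Lambda \}$ is closed and is invariant under $\Gamma$ and $e^{\bR\theta}$. Its image in $\Gamma \backslash G$ is compact, so it carries an $e^{\bR\theta}$-invariant probability measure.

Let $\fr(x)$ be the Lie algebra of the group $R$ given by (H3). The map $x \mapsto \fr(x)$ is Borel, and it intertwines $e^{t\theta}$ with $\Ad(e^{-t\theta})$ on the Grassmannian. Since $\ad \theta$ is diagonalizable over $\bR$, the only recurrent points in the Grassmannian are fixed. So by Poincar\'e recurrence there is an $x = \Gamma g$ with $gU_1 \subset \Lambda$ for which $\fr = \fr(x)$ is $\ad \theta$-invariant. Note that $gR \subset \Lambda$.

Let $\fm \subset \fr$ be the subalgebra generated by the elements of $\fr$ that are nilpotent in $\fg$. It contains $E$ and is $\ad \theta$-invariant. It is normalized by the lattice $R \cap g^{-1} \Gamma g$, so by (H3) it is an ideal in the Lie algebra of the Zariski closure of that lattice. This algebra is reductive by (H1), and $\fm$ is generated by nilpotent elements, so $\fm$ is semisimple.

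By the Jacobson--Morozov theorem $E$ lies in an $\mathfrak{sl}_2$-triple in $\fm$. Let $H$ be the component of weight zero, with respect to $\ad \theta$, of its semisimple element. Then $[H, E] = 2E$ and $H \in [E, \fm]$, so $(E, H)$ extends to a triple $(E, H, E')$ in $\fm$. The element $E'$ is unique, so its weight is opposite to that of $E$.
\end{proof}

\subsection{Regular leaves}
Suppose now that $\ff$ is the open chamber. Then $d$ is the number of positive roots, $\dim X = d + r$, and $L$ is a finite extension of $e^\fa$.

\begin{lemma} \label{lemma:Half}
After replacing $V$ by $-V$ if necessary, we have $a \geq d/2$.
\end{lemma}
\begin{proof}
Let $a^-$ be the number defined like $a$ for the field $-V$, and let $C \subset X_0$ be a closed ball. By Proposition~\ref{proposition:Dimension} we have $\dim e^+(C) \leq a$ and $\dim e^-(C) \leq a^-$. Each fiber of the pair $(e^+, e^-)$ lies in a flat. Two applications of (D3) give $d + r \leq a + a^- + r$.
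\end{proof}

We can now prove the Regular Leaves Theorem.

\begin{theorem} \label{theorem:Regular}
If the types lie on a rectifiable curve then no leaf is regular.
\end{theorem}
\begin{proof}
Suppose otherwise. Take $\ff$ to be the open chamber, arrange that $a \geq d/2$, and construct $Z$ and $\Sigma$ as above. Let $\mathbf{H} < G$ be the Zariski closure of $\Sigma$, and let $\fh$ be its Lie algebra, which is reductive by (H1).

{\bf Step 1: Choosing $\gamma$.} By Lemma~\ref{lemma:Semigroup}, each element of $\Sigma$ has a power of the form $h e^\lambda h^{-1}$ with $\lambda$ in the open chamber. So $\fh$ contains a regular hyperbolic element of $\fg$. Its centralizer in $\fg$ is a conjugate $\fa'$ of $\fa$, and its centralizer $\fc = \fh \cap \fa'$ in $\fh$ is a split Cartan subalgebra of $\fh$. Thus the root spaces of $\fh$ are lines and its root system is reduced.

Consider the linear functionals
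\[ \frac{\chi}{\chi(\theta')} - \frac{\chi'}{\chi'(\theta')} \]
on $\fc$, where $\theta'$ is one of the finitely many conjugates of $\theta$ in $\fa'$, and $\chi, \chi'$ are roots of $\fa'$ that restrict to non-proportional roots of $\fh$. There are finitely many of them. They are nonzero and they vanish on the center of $\fh$. Apply (H2) in the semisimple quotient of the identity component of $\mathbf{H}$. This gives a $\gamma \in \Sigma$ whose Jordan projection to $\fc$ is annihilated by none of the functionals.

Replace $\gamma$ by a power and write $\gamma = h e^\lambda h^{-1}$ as above. Set $\fh_\gamma = \Ad(h^{-1}) \fh$, and let $\Psi$ be the set of positive roots $\chi$ with $\fg_{-\chi} \subset \fh_\gamma$. Distinct elements of $\Psi$ restrict to distinct positive roots of $\fh_\gamma$, which are not proportional. So by our choice of $\gamma$, the ratios $\chi(\lambda)/\chi(\theta)$ for $\chi \in \Psi$ are pairwise distinct.

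{\bf Step 2: Finding a continuum.} Let $U_H = \exp(\fh_\gamma \cap \fu)$. The stabilizer of $\gamma^+$ in $\mathbf{H}$ contains a minimal parabolic subgroup of the identity component. Hence the orbit $\mathbf{H} \gamma^+$ is compact, and near $\gamma^+$ it coincides with $h U_H P$. By Lemma~\ref{lemma:Semigroup} this orbit contains $Z$, and $\gamma^+ \in Z$. So there is a compact set $Z_1 \subset U_H$ of dimension $a$ with $h Z_1 P \subset Z$.

The spaces $\fg_{-\chi}$ for $\chi \in \Psi$ span the Lie algebra of a subgroup $U_0 < U_H$. Its codimension $j$ is the number of root spaces of $\fh_\gamma$ in $\fu$ that are not root spaces of $\fg$. Each of these involves at least two positive roots of $\fg$ with the same restriction to $\fh_\gamma \cap \fa$, and different ones involve disjoint sets of roots. None involves the highest root, because that root is strictly larger than all others on $\lambda \in \fh_\gamma \cap \fa$. Therefore
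\[ j \leq \frac{d-1}{2} < a. \]
By (D3) and (D4), some fiber of the map $Z_1 \to U_H/U_0$ contains a nondegenerate continuum $C$.

{\bf Step 3: Two leaves cross.} The continuum $C$ lies in one coset of $U_0$, so Lemma~\ref{lemma:Flatten} applies to it. Since $L$ normalizes each root space, $\Lambda$ contains a coset of $\exp \fg_{-\chi}$ for some positive root $\chi$. Let $(E, H, E')$ be the triple given by Lemma~\ref{lemma:SL2}, with $E \in \fg_{-\chi}$.

Since $\theta$ is regular we have $H \in \fa$. The component of $[E, E']$ in $\fa$ is a multiple of the coroot of $\chi$, so $H$ is the semisimple element of the standard triple containing $E$. A triple is determined by $E$ and $H$, so ours is the standard one. The group it generates contains an element $k \in K$ that acts on $\fa$ as the reflection in $\chi$. Thus $g$ and $gk$ both lie in $\Lambda$ for some $g$, and
\[ g\theta = V(go) = V(gko) = gk\theta. \]
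But $k\theta \neq \theta$, a contradiction.
\end{proof}

The Corollary follows. A foliation with a dense leaf has constant type once it is oriented, so Theorem~\ref{theorem:Regular} applies to it. Given a continuous foliation by maximal flats, the Weyl chambers tangent to the leaves form a finite cover of $M$. On this cover each regular type determines a geodesic foliation of that constant type.

\subsection{Singular leaves in dimension five}
It remains to prove the Nonexistence Theorem.

\begin{theorem}
If $G = \SL_3(\bR)$ then $M$ has no geodesic foliation.
\end{theorem}
\begin{proof}
The unit vectors in the closed chamber form an arc, so by Theorem~\ref{theorem:Regular} every leaf is singular. There are only two singular types and $X$ is connected, so the type $\theta$ is constant. Let $\ff$ be the ray through it, so that $X_0 = X$. Reversing $V$ if necessary, we can take $F$ to be the projective plane of $\bR^3$. Then $U \cong \bR^2$, the cells $gUP$ are affine charts, conjugation by $e^{t\theta}$ is a homothety of $U$, and $L$ acts transitively on the lines through the origin of $\fu$.

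{\bf Case 1:} Suppose that $a = 0$. By Proposition~\ref{proposition:Dimension} and (D4) the map $e^+$ is constant. Then $\Gamma$ fixes a point of $F$, which is impossible because $\Gamma$ is Zariski dense.

{\bf Case 2:} Suppose that $a = 2$. Then some $W(g, \theta)$ contains an open set $O \subset U$. By mixing, the sets $g O e^{t\theta}$ equidistribute in $\Gamma \backslash G$ as $t \to \infty$.\footnote{See \cite{KM}, Section 2.} They lie in the closed set $\Lambda$, so $\Lambda = G$. This is absurd, since $V$ has only one value at each point.

{\bf Case 3:} Suppose that $a = 1$. We first show that $\Lambda$ contains a coset of a one-parameter subgroup of $U$. Let $\mathbf{H}$ be the Zariski closure of $\Sigma$, let $\mathbf{H}_0$ be its identity component, and take $\gamma \in \Sigma \cap \mathbf{H}_0$. The point $\gamma^+$ is the eigenline of a simple eigenvalue of $\gamma$ that is strictly largest in modulus.

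If $\mathbf{H}_0$ acts reducibly, then by (H1) the space $\bR^3$ is a direct sum of proper invariant subspaces, one of which contains $\gamma^+$. So $Z \subset \overline{\Sigma \gamma^+}$ lies in a finite union of projective lines. Since $Z$ has dimension one, it contains a straight segment. Enlarging this segment with $e^{t\theta}$ and taking a limit modulo $\Gamma$ gives the coset.

If $\mathbf{H}_0$ acts irreducibly then, being noncompact, it is either $\SL_3(\bR)$ or the identity component of a conjugate of $\SO(2,1)$. By (H2), some element of $\Sigma$ has eigenvalues with three distinct moduli. Its square has the form $h e^\lambda h^{-1}$, with $hP$ its attracting point. The two roots that occur in $\fu$ agree on $\theta$ and differ on $\lambda$. So Lemma~\ref{lemma:Flatten} applies to any nondegenerate continuum in $Z$, and again we obtain the coset.

Now take the triple $(E, H, E')$ from Lemma~\ref{lemma:SL2}. The matrix $E$ has rank one, so the triple generates a copy of $\SL_2(\bR)$ acting on $\bR^3 = \bR^2 \oplus \bR$. The base point of $F$ is fixed by $H$ and $E'$ and moved by $E$, so its orbit is a projective line, which a circle subgroup covers twice. Since $\Lambda$ contains a coset of this circle subgroup, there is a loop in $X$ that $e^+$ maps with degree two onto a projective line $\ell$.

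This loop bounds a singular disc $D$, because $X$ is contractible. By Proposition~\ref{proposition:Dimension} the compact set $e^+(D)$ has dimension at most one. It is therefore nowhere dense in $F$ and has covering dimension at most one, so it retracts onto the circle $\ell$. Composing $e^+$ with the retraction shows that a map of degree two to $\ell$ extends over a disc, a contradiction.
\end{proof}

\end{document}
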